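\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}

\begin{document}
\title[Unavoidable singularities on Stein manifolds]{Unavoidable singularities and the failure of the Oka principle for jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a holomorphic vector bundle over a Stein manifold $X$ of dimension $n\geq2$. Let $\Sigma$ be an algebraic family of subvarieties of codimension at least two in the fibers of $J^{r}(E)$. For $r=0$ the sections which avoid $\Sigma$ satisfy Gromov's Oka principle. We will prove that this principle does not extend to jets, whatever $X$ and $E\neq0$ may be. Namely, there is a family $\Sigma$ of codimension $n$ which is avoided by a holomorphic section of $J^{r}(E)$, but is met by the $r$-jet of every holomorphic section of $E$. The codimension $n$ is the largest possible. On $\C^{n}$ we will prove moreover that every nonempty Zariski open differential relation with constant coefficients has the same entire solutions as one whose complement has codimension at least $n$.
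\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a connected Stein manifold of dimension $n$, and let $E$ be a holomorphic vector bundle of positive rank over $X$. Let $J^{r}(E)$ denote the vector bundle of $r$-jets of holomorphic sections of $E$. We call $\Sigma\subset J^{r}(E)$ an \textit{algebraic family of codimension $\geq c$} if it is the affine part of a closed analytic subset of the projective completion $\PP(J^{r}(E)\oplus\C)$ whose fiber over every point of $X$ has codimension $\geq c$. Set $\Omega=J^{r}(E)\setminus\Sigma$. A continuous section of $\Omega$ over $X$ is called a \textit{formal solution}, and a holomorphic section $f$ of $E$ with $j^{r}f(X)\subset\Omega$ is called a \textit{solution}. We say that $\Omega$ satisfies the \textit{homotopy principle}, or the Oka principle, if every formal solution is homotopic through formal solutions to the jet of a solution ([G1], [F2, Definition 1.2]).

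We will study whether this principle follows from a bound on the codimension of $\Sigma$. If the codimension is greater than $n$, it follows from jet transversality ([Fs], see Lemma 1.2 below). In the basic results of the subject the number two suffices. For $r=0$ this is a theorem of Gromov [G2], proved in detail by Forstneri\v{c} and Prezelj [F-P]. For maps $X\rightarrow\C^{q}$, Gromov and Eliashberg ([G-E], [G1, 2.1.5]) have proved the principle for immersions when $q>n$, and Forstneri\v{c} [F1] has proved it for submersions when $q<n$. In both cases the inequality says exactly that the singular jets have codimension $\geq2$. Under the same condition on the codimension, Kolari\v{c} [K] has proved the Runge theorem on balls and polydiscs for maps with any lower bound on the rank. Equidimensional immersions, for which the codimension is one, are treated in the recent preprint [Eq]. Much wider classes of relations can be solved if one shrinks $X$ to a neighborhood of a skeleton, or changes its complex structure ([F-S], [G-S]).

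These results leave open the following question. \textit{Does the homotopy principle hold for the complement of every algebraic family of codimension $\geq2$ in $J^{r}(E)$? If not, is there any bound better than the one given by transversality?} The earlier counterexamples that we know do not decide this. They use either hypersurfaces, as in Rosay's example [F2, Example 2.6], or the transcendental unavoidable sets of Rosay and Rudin ([R-R], [F2, Example 2.7]; see also [W]).

In this paper we answer both parts of the question in the negative, on every Stein manifold of dimension at least two.

\begin{theorem}
Let $n\geq2$. Let $X$ and $E$ be as above, and let $U$ be a nonempty open subset of $X$. Then there exist an integer $r$ and an algebraic family $\Sigma\subset J^{r}(E)$ of codimension $\geq n$ with the following properties.

$(1)$ $J^{r}(E)\setminus\Sigma$ has a holomorphic section over $X$.

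$(2)$ For every holomorphic section $f$ of $E$ over $U$, there is a point $x\in U$ with $j^{r}f(x)\in\Sigma$.

If $E$ is trivial and of sufficiently large rank, then we can take $r=n-1$.
\end{theorem}

Thus, for $n\geq2$, the homotopy principle holds on $X$ for all algebraic families of codimension $\geq c$ and of all orders if and only if $c>n$. By (1), the weaker principle which starts from holomorphic formal solutions ([G1, p.~66]) fails as well.

The fibers of the family in Theorem 0.1 vary with the point of $X$. Our second theorem shows that this is not the cause of the failure. Let $J^{r}(n,q)$ be the vector space of $r$-jets at the origin of maps $\C^{n}\rightarrow\C^{q}$. For an entire map $f$ we regard $j^{r}f$, the list of its partial derivatives of order $\leq r$, as a map $\C^{n}\rightarrow J^{r}(n,q)$.

\begin{theorem}
Let $n\geq2$ and $q\geq1$. Let $Z$ be any proper algebraic subset of $J^{r}(n,q)$, and set $s=r+3(n-1)$. Then there exists an algebraic subset $\Sigma\subset J^{s}(n,q)$ of codimension $\geq n$, lying over $Z$, such that for every entire map $f:\C^{n}\rightarrow\C^{q}$, the jet $j^{r}f$ meets $Z$ if and only if $j^{s}f$ meets $\Sigma$.
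\end{theorem}

Hence every theorem of Picard type for algebraic hypersurfaces of jets has a counterpart in codimension $n$. We obtain in this way relations without solutions which are trivial bundles, with fiber the complement of an algebraic set of codimension $\geq n$ (Corollary 6.3). We do not require our relations to be invariant under local biholomorphisms of the source, and we make no claim about relations which have this invariance.

The set $\Sigma$ is built by an iteration modeled on the Thom-Boardman singularities ([B]): each locus is cut out of the preceding one by a condition on its tangent spaces. We choose finitely many such conditions so that a nonempty locus of positive dimension must satisfy one of them somewhere. This rests on the principle that the Gauss map of a curved submanifold cannot omit too many hyperplanes. For minimal surfaces the principle is due to Chern and Osserman [C-O], with sharp forms and curvature estimates by Fujimoto [Fu] and by Osserman and Ru [O-R]. The version which we need is proved below by rescaling, a method that goes back to Brody [Br] and was applied to Gauss maps by Ros [Ro].

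Section 1 fixes the notation and records two known facts. In Section 2 we find discs on which a Gauss map varies by a definite amount. In Section 3 we choose hypersurfaces which such discs cannot avoid. In Section 4 we define $\Sigma$ and deduce Theorem 0.1 from its special case, Theorem 4.1. The latter is proved in Section 5, and Theorem 0.2 is proved in Section 6.

\section{Notations}

Dimensions and codimensions are complex unless the contrary is stated, and the empty set has infinite codimension. We write $\Delta$ for the open unit disc in $\C$ and $B(p,R)$ for the open Euclidean ball in $\C^{N}$. The fiber over $x$ of a subset $\Sigma$ of a bundle is denoted by $\Sigma_{x}$, and the canonical bundle of $X$ by $K_{X}$. Vectors are columns, $v^{T}$ is the transpose of $v$, and $A^{\ast}$ is the conjugate transpose of $A$. For a subset $I=\{i_{1}<\cdots<i_{k}\}$ of $\{1,\ldots,N\}$ we set $dx_{I}=dx_{i_{1}}\wedge\cdots\wedge dx_{i_{k}}$.

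We normalize the Fubini-Study metric of $\PP^{m-1}$ so that
\begin{equation}
\cos\operatorname{dist}([v],[w])=|\langle v,w\rangle|
\end{equation}
for unit vectors $v,w\in\C^{m}$. It then agrees with the Euclidean metric at the origin of a standard affine chart. We give $\PP^{m-1}\times\PP^{m-1}$ the product metric.

A subset $\Sigma$ of a holomorphic vector bundle $V$ over $X$ is called a \textit{cone} if, locally over $X$, it is the zero set of finitely many holomorphic functions which are homogeneous polynomials on the fibers. The same equations define a closed analytic subset of $\PP(V\oplus\C)$, whose fibers have the same codimensions as those of $\Sigma$. Hence a cone whose fibers have codimension $\geq c$ is an algebraic family of codimension $\geq c$. Finite unions of cones are cones.

We use the following theorem only to pass from a continuous section to a holomorphic one in Theorem 0.1 (1).

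\begin{theorem}[{[G2], [F-P]}]
Let $V$ be a holomorphic vector bundle over a Stein manifold. Let $\widehat{\Sigma}$ be a closed analytic subset of $\PP(V\oplus\C)$ all of whose fibers have codimension $\geq2$. Then every continuous section of $V\setminus\widehat{\Sigma}$ is homotopic, through such sections, to a holomorphic one.
\end{theorem}

The next lemma is the usual transversality argument (compare [Fs]).

\begin{lemma}
Let $E$ be a holomorphic vector bundle over a Stein manifold $X$ of dimension $n$. Let $\Sigma\subset J^{r}(E)$ be a closed analytic subset whose fibers have codimension $>n$. Then $J^{r}(E)\setminus\Sigma$ has a solution $f$, and every formal solution is homotopic to $j^{r}f$.
\end{lemma}

\begin{proof}
Embed $X$ in some $\C^{N}$ and take finitely many sections generating $E$. Multiplying them by the monomials of degree $\leq r$, we get sections $\sigma_{1},\ldots,\sigma_{l}$ whose $r$-jets span every fiber of $J^{r}(E)$. The map $X\times\C^{l}\rightarrow J^{r}(E)$ which sends $(x,a)$ to $\sum a_{i}j^{r}\sigma_{i}(x)$ is a submersion. The inverse image of $\Sigma$ therefore has dimension $<l$, and its projection to $\C^{l}$ has measure zero. For $a$ outside this projection, $f=\sum a_{i}\sigma_{i}$ is a solution.

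A formal solution is homotopic to a smooth one, which we join to $j^{r}f$ by a linear homotopy. The manifold $X\times[0,1]$ has real dimension $2n+1$, while $\Sigma$ is a countable union of submanifolds of real codimension $\geq2n+2$. Hence a generic perturbation of the homotopy with fixed ends avoids $\Sigma$.
\end{proof}

\section{Gauss maps}

Let $S$ be a complex submanifold of pure dimension $k$ of an open subset of $\C^{N}$, where $1\leq k<N$. Set $m=\binom{N}{k}$. The \textit{Gauss map} $\gamma:S\rightarrow\PP^{m-1}$ is defined by
\[
\gamma(x)=[(dx_{I}(e_{1},\ldots,e_{k}))_{|I|=k}],
\]
where $e_{1},\ldots,e_{k}$ is a basis of $T_{x}S$. Let $\kappa_{S}(x)$ be the operator norm of $d\gamma_{x}$. This is a continuous function on $S$.

For $e\in T_{x}S$, take a holomorphic curve $c$ in $S$ with $c(0)=x$ and $c^{\prime}(0)=e$. Let $\mathrm{II}_{S}(e)$ be the component of $c^{\prime\prime}(0)$ orthogonal to $T_{x}S$. Near $x$ we may write $S$, in unitary coordinates centered at $x$, as the graph of a map $h:T_{x}S\rightarrow(T_{x}S)^{\perp}$ with $dh_{0}=0$. Then $\mathrm{II}_{S}(e)=\partial_{e}^{2}h(0)$. The affine coordinates of $\gamma$ are, up to sign, the entries of $dh$ and its larger minors. Hence
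\begin{equation}
\kappa_{S}(x)\geq|\mathrm{II}_{S}(e)|\quad\text{for every unit vector }e\in T_{x}S.
\end{equation}

\begin{lemma}
Let $S$ be as above and closed in $B(p,R)$, and let $p\in S$. Then there exists a holomorphic map $\varphi:\Delta\rightarrow S$ such that
\[
\Vert(\gamma\circ\varphi)^{\prime}(0)\Vert\geq\tfrac{1}{8}\min\{1,R\kappa_{S}(p)\}.
\]
\end{lemma}

\begin{proof}
Set $\mu=\min\{1,R\kappa_{S}(p)\}$. We may assume $\mu>0$. The function $(R/2-|x-p|)\kappa_{S}(x)$ attains its maximum on the compact set $S\cap\overline{B}(p,R/2)$ at a point $y$. Set
\[
\delta=R/2-|y-p|,\qquad a=\kappa_{S}(y),\qquad\rho=\mu/(8a).
\]
Then $a\delta\geq\mu/2$, so that $2\rho\leq\delta/2$. By maximality, $\kappa_{S}\leq2a$ on the compact set $S\cap\overline{B}(y,\delta/2)$.

Let $\pi(x)$ be the orthogonal projection of $x-y$ to $T_{y}S$. Suppose that $x$ is joined to $y$ by a path in $S$ of length $\leq2\rho$. This path stays in $\overline{B}(y,\delta/2)$, and so $\operatorname{dist}(\gamma(x),\gamma(y))\leq4a\rho\leq1/2$. By (1.1) and the Cauchy-Binet formula, the cosine of this distance is the product of the singular values of $d\pi:T_{x}S\rightarrow T_{y}S$. Each of them is at most $1$, and hence each is at least $\cos(1/2)>1/2$. Thus $\pi|S$ is locally biholomorphic at $x$, and the derivative of its local inverse has norm at most $1/\cos(1/2)$.

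Consider a segment of length $<\rho$ issuing from $0$ in $T_{y}S$. As far as its lift from $y$ is defined, the lift has length at most $\rho/\cos(1/2)<2\rho$ and stays in the above compact set. Therefore the whole segment lifts. The local inverse of $\pi|S$ at $y$ thus continues along all such segments, and defines a holomorphic map $\sigma$ from the ball of radius $\rho$ in $T_{y}S$ to $S$. We have $\sigma(0)=y$ and $d\sigma_{0}=id$. Choose a unit vector $e\in T_{y}S$ with $\Vert d\gamma_{y}(e)\Vert=a$, and set $\varphi(\zeta)=\sigma(\rho\zeta e)$. Then $\Vert(\gamma\circ\varphi)^{\prime}(0)\Vert=a\rho=\mu/8$.
\end{proof}

\begin{lemma}
A Stein manifold $X$ of positive dimension has a proper holomorphic embedding in some $\C^{N}$, $N>\dim X$, with the following property. For every compact set $C\subset X$ there is $\kappa_{0}>0$ such that $\kappa_{S}(x)\geq\kappa_{0}$ for every complex submanifold $S$ of pure positive dimension of an open subset of $X$ and every $x\in S\cap C$.
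\end{lemma}

\begin{proof}
Take a proper embedding $(y_{1},\ldots,y_{l})$ and replace it by
\[
(y_{1},\ldots,y_{l},y_{1}^{2},\ldots,y_{l}^{2}).
\]
Every vector $w\in T_{x}X$ then satisfies $w_{l+i}-2y_{i}w_{i}=0$ for $1\leq i\leq l$. Let $c$ be a curve in $X$ with $c(0)=x$ and $c^{\prime}(0)=e\neq0$. For $w=c^{\prime\prime}(0)$ we have $w_{l+i}-2y_{i}w_{i}=2e_{i}^{2}$, which is nonzero for some $i\leq l$. Hence $\mathrm{II}_{X}(e)\neq0$. Let $\kappa_{0}>0$ be a lower bound for $|\mathrm{II}_{X}(e)|$ on the unit tangent vectors over $C$. Since $T_{x}S\subset T_{x}X$, we have $|\mathrm{II}_{S}(e)|\geq|\mathrm{II}_{X}(e)|$ for $e\in T_{x}S$. The assertion now follows from (2.1).
\end{proof}

\section{Bilinear hypersurfaces}

Let $m\geq2$. Let $\mathcal{P}_{m}$ be the set of complex $m\times m$ matrices $A$ such that $A+A^{\ast}$ is positive definite. It is open in the space of all matrices, and
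\begin{equation}
\operatorname{Re}(v^{T}A\overline{v})>0\quad\text{for }A\in\mathcal{P}_{m}\text{ and }v\neq0.
\end{equation}
In particular, every $A\in\mathcal{P}_{m}$ is invertible. We set
\[
H_{A}=\{([v],[t])\in\PP^{m-1}\times\PP^{m-1}\mid v^{T}At=0\}.
\]
In our application $[v]$ will be a Gauss map and $t$ an auxiliary unknown. The presence of $t$ will give the bound on the codimension over every point of $X$, and (3.1) will give the formal solution.

\begin{lemma}
Let $\psi:\Delta\rightarrow\PP^{m-1}\times\PP^{m-1}$ be a nonconstant holomorphic map. Then there is a nonempty open set of matrices $A\in\mathcal{P}_{m}$ for which $\psi(\Delta)$ meets $H_{A}$ and is not contained in $H_{A}$.
\end{lemma}

\begin{proof}
Write $\psi=([v],[t])$ with holomorphic maps $v,t:\Delta\rightarrow\C^{m}\setminus\{0\}$. If $[t]=[\overline{v}]$ everywhere, then $[t]$ is both holomorphic and antiholomorphic, and $\psi$ is constant. So there is a point $\zeta_{0}$ at which $t$ and $\overline{v}$ are linearly independent. These two vectors are orthogonal for some Hermitian inner product. The matrix of this inner product lies in $\mathcal{P}_{m}$ and in the hyperplane $\Pi(\zeta_{0})$, where
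\[
\Pi(\zeta)=\{A\mid v(\zeta)^{T}At(\zeta)=0\}.
\]
Choose $\zeta_{1}$ with $\psi(\zeta_{1})\neq\psi(\zeta_{0})$. Since the Segre map is injective, we have $\Pi(\zeta_{1})\neq\Pi(\zeta_{0})$. Hence the nonempty open subset $\mathcal{P}_{m}\cap\Pi(\zeta_{0})$ of $\Pi(\zeta_{0})$ contains a matrix $A\notin\Pi(\zeta_{1})$. The function $v^{T}At$ has a zero and is not identically zero. By Rouch\'{e}'s theorem the same holds for all matrices near $A$.
\end{proof}

\begin{lemma}
For every $\varepsilon>0$ there is a nonempty finite set $\mathcal{A}(m,\varepsilon)\subset\mathcal{P}_{m}$ such that $\Vert\psi^{\prime}(0)\Vert<\varepsilon$ for every holomorphic map $\psi:\Delta\rightarrow\PP^{m-1}\times\PP^{m-1}$ which omits all $H_{A}$ with $A\in\mathcal{A}(m,\varepsilon)$.
\end{lemma}

\begin{proof}
Let $A_{1},A_{2},\ldots$ be a dense sequence in $\mathcal{P}_{m}$. If the assertion is false, then for every $l$ there is a map $\psi_{l}$ which omits $H_{A_{1}},\ldots,H_{A_{l}}$ and satisfies $\Vert\psi_{l}^{\prime}(0)\Vert\geq\varepsilon$. We reparametrize it in the manner of [Br]. Let $\zeta_{l}$ maximize $(1/2-|\zeta|)\Vert\psi_{l}^{\prime}(\zeta)\Vert$ on $|\zeta|\leq1/2$. Set $\delta_{l}=1/2-|\zeta_{l}|$ and $a_{l}=\Vert\psi_{l}^{\prime}(\zeta_{l})\Vert$. Then $a_{l}\delta_{l}\geq\varepsilon/2$, and $\Vert\psi_{l}^{\prime}\Vert\leq2a_{l}$ on $|\zeta-\zeta_{l}|\leq\delta_{l}/2$. Hence the maps
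\[
\chi_{l}(\zeta)=\psi_{l}(\zeta_{l}+\varepsilon\zeta/(4a_{l})),\qquad\zeta\in\Delta,
\]
satisfy $\Vert\chi_{l}^{\prime}\Vert\leq\varepsilon/2$ and $\Vert\chi_{l}^{\prime}(0)\Vert=\varepsilon/4$. A subsequence converges locally uniformly to a nonconstant holomorphic map $\chi$. By Lemma 3.1, $\chi(\Delta)$ meets some $H_{A_{j}}$ without being contained in it. By Hurwitz's theorem, $\chi_{l}(\Delta)$ meets $H_{A_{j}}$ for all large $l$ in the subsequence. This is a contradiction.
\end{proof}

\begin{proposition}
Let $S$ be a closed complex submanifold of $B(p,R)\subset\C^{N}$ of pure dimension $k$, $1\leq k<N$, with $p\in S$. Let $m=\binom{N}{k}$, and assume that
\[
0<8\varepsilon\leq\min\{1,R\kappa_{S}(p)\}.
\]
Let $v$ be an $m$-tuple of holomorphic sections of a line bundle over $S$, without common zeros, such that $[v]$ is the Gauss map. Then for every holomorphic map $t:S\rightarrow\C^{m}$ there is $A\in\mathcal{A}(m,\varepsilon)$ such that $v^{T}At$ vanishes at some point of $S$.
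\end{proposition}

\begin{proof}
Suppose not. Then $t$ has no zeros, and the map $(\gamma,[t])$ omits every $H_{A}$ with $A\in\mathcal{A}(m,\varepsilon)$. By Lemma 3.2 we have $\Vert(\gamma\circ\varphi)^{\prime}(0)\Vert<\varepsilon$ for every holomorphic map $\varphi:\Delta\rightarrow S$. This contradicts Lemma 2.1.
\end{proof}

\section{Iterated tangency loci}

Let $X$ and $U$ be as in Theorem 0.1. In this section we define $\Sigma$ for a trivial bundle of large rank, and show that this case implies the general one.

Embed $X$ in $\C^{N}$ as in Lemma 2.2. Choose a point $p_{0}\in U$ and a number $R>0$ such that the compact set $C=X\cap\overline{B}(p_{0},nR)$ lies in $U$. Let $\kappa_{0}$ be the constant of Lemma 2.2 for $C$. For $0\leq c\leq n-1$ we set
\begin{equation}
\varepsilon=\tfrac{1}{8}\min\{1,R\kappa_{0}\},\qquad m_{c}=\binom{N}{n-c},\qquad\mathcal{A}_{c}=\mathcal{A}(m_{c},\varepsilon).
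\end{equation}

A \textit{word} of length $|\alpha|=c$, where $0\leq c\leq n$, is a sequence $\alpha=A_{0}A_{1}\cdots A_{c-1}$ with $A_{j}\in\mathcal{A}_{j}$. There are finitely many words. To each word $\alpha$ of length $c<n$ we attach an unknown map $t^{\alpha}$ with values in $\C^{m_{c}}$. We collect all of them into one map $f=(t^{\alpha})_{\alpha}$, and we denote its target by $\C^{q}$.

Since $X$ is Stein, $K_{X}$ has a holomorphic connection. We fix one, and write $\nabla$ for the induced connection on any power of $K_{X}$. Given $f$, we start with $\omega^{\emptyset}=1$ for the empty word. For $|\alpha|=c<n$ and $A\in\mathcal{A}_{c}$ we define inductively
\begin{equation}
v^{\alpha}=(\omega^{\alpha}\wedge dx_{I})_{|I|=n-c},\qquad g^{\alpha A}=(v^{\alpha})^{T}At^{\alpha},\qquad\omega^{\alpha A}=\omega^{\alpha}\wedge\nabla g^{\alpha A}.
\end{equation}
Here $\omega^{\alpha}$ is a $c$-form on $X$ with values in $K_{X}^{2^{c}-1}$. The entries of $v^{\alpha}$ are $n$-forms with values in this bundle, so that they and $g^{\alpha A}$ are sections of $K_{X}^{2^{c}}$. The following properties are immediate by induction on $c=|\alpha|$.

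(P1) The values of $\omega^{\alpha}$ and $v^{\alpha}$ at $x$ are homogeneous polynomials in $j^{c}f(x)$, and the value of $g^{\alpha}$ is a homogeneous polynomial in $j^{c-1}f(x)$. The coefficients are holomorphic in $x$.

(P2) These polynomials involve only the unknowns $t^{\beta}$ for which $\beta$ is a proper initial segment of $\alpha$.

Set $J=J^{n-1}(X,\C^{q})$. By (P1) we may regard all $g^{\alpha}$, and those $\omega^{\alpha}$ and $v^{\alpha}$ with $|\alpha|\leq n-1$, as defined on $J$. We define the cones
\begin{align*}
Z^{\alpha}&=\{z\in J\mid g^{\beta}(z)=0\text{ for all nonempty initial segments }\beta\text{ of }\alpha\},\\
D^{\alpha}&=\{z\in Z^{\alpha}\mid\omega^{\alpha}(z)=0\}\qquad(|\alpha|\leq n-1),\\
\Sigma&=\bigcup_{|\alpha|=n}Z^{\alpha}.
\end{align*}
The segment $\beta=\alpha$ is included in the first line. In particular, $Z^{\emptyset}=J$ and $D^{\emptyset}=\emptyset$. Let $|\alpha|=c\leq n-1$. The forms $dx_{I}$ span $\wedge^{n-c}T_{x}^{\ast}X$, and hence we have the following.

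(P3) $v^{\alpha}(z)=0$ if and only if $\omega^{\alpha}(z)=0$.

(P4) If $j^{n-1}f$ avoids $D^{\alpha}$, then $S=(j^{n-1}f)^{-1}(Z^{\alpha})$ is empty or a closed submanifold of dimension $n-c$ of the domain of $f$, and its Gauss map is $[v^{\alpha}]$.

Indeed, in (P4) the set $S$ is defined by $c$ equations, and $\omega^{\alpha}$ is the exterior product of their differentials. Evaluate $\omega^{\alpha}\wedge dx_{I}$ on a basis of $T_{x}X$ which ends with a basis $e_{1},\ldots,e_{n-c}$ of $T_{x}S$. The result is $dx_{I}(e_{1},\ldots,e_{n-c})$ times a nonzero factor independent of $I$.

\begin{theorem}
The cone $\Sigma\subset J^{n-1}(X,\C^{q})$ has the following properties.

$(1)$ $\Sigma_{x}$ has codimension $\geq n$ for every $x\in X$.

$(2)$ $j^{n-1}f$ meets $\Sigma$ for every holomorphic map $f:U\rightarrow\C^{q}$.

$(3)$ The complement of $\Sigma$ has a holomorphic section over $X$.
\end{theorem}

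We postpone the proof to Section 5.

\begin{proof}[Proof of Theorem 0.1]
If $E$ is trivial of rank $\geq q$, we impose the conditions of Theorem 4.1 on the first $q$ components. This proves the last assertion.

Let $E$ be arbitrary. For $1\leq j\leq q$, the bundle $S^{jn}(TX)\otimes E^{\ast}$ has rank at least $n(n+1)/2>n$. By Lemma 1.2, applied with $r=0$ to the zero section, it has a holomorphic section $\sigma_{j}$ without zeros. By Cartan's Theorem B, $\sigma_{j}$ lifts to a section of $J^{jn}(E)^{\ast}$. This section is a linear differential operator $L_{j}$ of order $jn$ from sections of $E$ to functions, with symbol $\sigma_{j}$. Set $L=(L_{1},\ldots,L_{q})$ and $r=qn+n-1$. There is a holomorphic vector bundle map
\[
\Phi:J^{r}(E)\rightarrow J^{n-1}(X,\C^{q}),\qquad\Phi\circ j^{r}f=j^{n-1}(Lf).
\]

We show that $\Phi$ is surjective. Otherwise there are a point $x$ and linear functionals $P_{1},\ldots,P_{q}$ on the $(n-1)$-jets of functions at $x$, not all zero, such that $\sum P_{j}(L_{j}f)=0$ for all germs $f$. Let $j$ be the largest index with $P_{j}\neq0$. Let $d$ be the order of $P_{j}$, and let $\tau\in S^{d}(T_{x}X)$ be its symbol. Then $P_{j}L_{j}$ has order $jn+d$, since $\tau\sigma_{j}(x)\neq0$. The terms of smaller index have order at most $(j-1)n+n-1<jn$. Hence the sum is not zero, a contradiction.

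It follows that $\Phi^{-1}(\Sigma)$ is a cone whose fibers have codimension $\geq n$. For every holomorphic section $f$ of $E$ over $U$, the jet $j^{r}f$ meets this cone, by Theorem 4.1 (2) applied to $Lf$. Since $X$ is Stein, $\Phi$ has a holomorphic right inverse. It carries the section of Theorem 4.1 (3) to a holomorphic section avoiding $\Phi^{-1}(\Sigma)$. Thus $\Phi^{-1}(\Sigma)$ is the required family.
\end{proof}

\section{Proof of Theorem 4.1}

We first estimate the codimensions.

\begin{lemma}
Let $x\in X$. Then $\operatorname{codim}Z_{x}^{\alpha}\geq|\alpha|$ for every word $\alpha$, and $\operatorname{codim}D_{x}^{\alpha}\geq n+1$ if $|\alpha|\leq n-1$.
\end{lemma}

\begin{proof}
Both assertions hold for the empty word. Assume them for a word $\alpha$ of length $c\leq n-1$, and let $A\in\mathcal{A}_{c}$. Write $J_{x}=J^{\prime}\times J^{\prime\prime}$, where $J^{\prime\prime}$ consists of the jets of $t^{\alpha}$ and $J^{\prime}$ of the jets of all other unknowns. By (P2), $\omega^{\alpha}$ and $v^{\alpha}$ are functions on $J^{\prime}$, and we have $Z_{x}^{\alpha}=Z^{\prime}\times J^{\prime\prime}$ and $D_{x}^{\alpha}=D^{\prime}\times J^{\prime\prime}$ for algebraic subsets $D^{\prime}\subset Z^{\prime}\subset J^{\prime}$. The parts of $Z_{x}^{\alpha A}$ and $D_{x}^{\alpha A}$ over $D^{\prime}$ have codimension $\geq n+1$. It remains to consider the fibers over a point $z^{\prime}\in Z^{\prime}\setminus D^{\prime}$.

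By (P3) and the invertibility of $A$, the row vector $\lambda=v^{\alpha}(z^{\prime})^{T}A$ is not zero. The fiber of $Z_{x}^{\alpha A}$ over $z^{\prime}$ is the hyperplane $\lambda t^{\alpha}(x)=0$ of $J^{\prime\prime}$. Hence $\operatorname{codim}Z_{x}^{\alpha A}\geq c+1$.

Now let $c+1\leq n-1$. We have
\[
\nabla g^{\alpha A}=\lambda\,dt^{\alpha}+(\nabla v^{\alpha})^{T}At^{\alpha},
\]
where $\nabla v^{\alpha}$ is determined by $z^{\prime}$. For a fixed value $t^{\alpha}(x)$, this is an affine function of $dt^{\alpha}(x)$ onto the $n$-dimensional space $(T^{\ast}X\otimes K_{X}^{2^{c}})_{x}$. The form $\omega^{\alpha}(z^{\prime})$ is a nonzero product of $c$ covectors. So $\omega^{\alpha A}=0$ holds if and only if $\nabla g^{\alpha A}$ lies in their span, which is a condition of codimension $n-c$. The fiber of $D_{x}^{\alpha A}$ over $z^{\prime}$ therefore has codimension $1+n-c$ in $J^{\prime\prime}$. Since $\operatorname{codim}Z^{\prime}\geq c$, we obtain $\operatorname{codim}D_{x}^{\alpha A}\geq n+1$.
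\end{proof}

\begin{proof}[Proof of Theorem 4.1]
The assertion (1) is contained in Lemma 5.1.

(2) Let $f:U\rightarrow\C^{q}$ be holomorphic. We show by induction on $c\leq n$ that there are a word $\alpha$ of length $c$ and a point $p_{c}\in X$ with
\begin{equation}
|p_{c}-p_{0}|\leq cR\quad\text{and}\quad j^{n-1}f(p_{c})\in Z^{\alpha}.
\end{equation}
This is trivial for $c=0$. Assume (5.1) for some $c<n$. Then $X\cap B(p_{c},R)\subset C\subset U$, and we set
\[
S=\{x\in X\cap B(p_{c},R)\mid j^{n-1}f(x)\in Z^{\alpha}\}.
\]
It suffices to find $A\in\mathcal{A}_{c}$ and a zero $p_{c+1}\in S$ of $g^{\alpha A}$. If $\omega^{\alpha}$ vanishes at a point of $S$, then every $g^{\alpha A}$ vanishes there by (4.2). Otherwise (P4) shows that $S$ is a closed submanifold of $B(p_{c},R)$ of dimension $n-c\geq1$, with Gauss map $[v^{\alpha}]$. It contains $p_{c}$, and $\kappa_{S}(p_{c})\geq\kappa_{0}$ by Lemma 2.2. By (4.1), Proposition 3.3 applies to $S$, $v^{\alpha}$ and $t^{\alpha}|S$, and gives the required $A$ and $p_{c+1}$. The case $c=n$ of (5.1) is the assertion.

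(3) Since $n\geq2$, it is enough by (1) and Theorem 1.1 to construct a continuous section of $J\setminus\Sigma$. By Lemmas 5.1 and 1.2, there is a holomorphic map $f:X\rightarrow\C^{q}$ whose jet avoids all $D^{\alpha}$. Let $|\alpha|=n-1$. By (P4), the set $S^{\alpha}=(j^{n-1}f)^{-1}(Z^{\alpha})$ is empty or a closed nonsingular curve in $X$. It has no compact component, and so every line bundle over it is trivial. In a trivialization, $v^{\alpha}$ becomes a map $S^{\alpha}\rightarrow\C^{m_{n-1}}\setminus\{0\}$. Extend its complex conjugate to a continuous map $\tau^{\alpha}:X\rightarrow\C^{m_{n-1}}$.

We define a continuous section $s$ of $J$ by modifying $j^{n-1}f$. For each word $\alpha$ of length $n-1$, we replace the component $j^{n-1}t^{\alpha}$ by any continuous section of $J^{n-1}(X,\C^{m_{n-1}})$ whose $0$-jet is $\tau^{\alpha}$. We leave the other components as they are. By (P2), for $|\alpha|=n-1$ we still have $s^{-1}(Z^{\alpha})=S^{\alpha}$, and $v^{\alpha}$ is unchanged. For $x\in S^{\alpha}$ and $A\in\mathcal{A}_{n-1}$, it follows from (3.1) that
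\[
g^{\alpha A}(s(x))=v^{\alpha}(x)^{T}A\,\overline{v^{\alpha}(x)}\neq0.
\]
Hence $s$ avoids every $Z^{\alpha A}$, that is, $s$ avoids $\Sigma$.
\end{proof}

\section{Proof of Theorem 0.2}

In this section $X=\C^{n}$ with its standard coordinates, and Gauss maps are taken in $\C^{n}$. For a polynomial $G$ on $J^{r}(n,q)$, let $DG$ be its total differential. This is the polynomial map $J^{r+1}(n,q)\rightarrow(\C^{n})^{\ast}$ determined by $d(G\circ j^{r}f)=DG\circ j^{r+1}f$. We raise the codimension one step at a time.

\begin{proposition}
Let $1\leq c<n$, and let $Z\subset J^{r}(n,q)$ be an algebraic subset of codimension $\geq c$. Then there is an algebraic subset $Z^{+}\subset J^{r+3}(n,q)$ of codimension $\geq c+1$, lying over $Z$, such that $j^{r+3}f$ meets $Z^{+}$ for every entire map $f$ for which $j^{r}f$ meets $Z$.
\end{proposition}

For the proof we must know that some jet extension actually crosses $Z$ transversely.

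\begin{lemma}
Let $Y\subset J^{r}(n,q)$ be a nonempty locally closed complex submanifold of codimension $c<n$. Then there are a polynomial map $P$ and a point $x$ such that $j^{r}P(x)\in Y$ and $j^{r}P$ is transverse to $Y$ at $x$.
\end{lemma}

\begin{proof}
Let $V$ be the space of polynomial maps $\C^{n}\rightarrow\C^{q}$ of degree $\leq2r+1$, and let $V(x)$ be the subspace of those whose $r$-jet at $x$ is zero. If $x\neq x^{\prime}$, then $V(x)+V(x^{\prime})=V$. Indeed, let $\ell$ be an affine function with $\ell(x)=1$ and $\ell(x^{\prime})=0$. The maps $\ell^{r+1}T$ with $\deg T\leq r$ lie in $V(x^{\prime})$ and realize all $r$-jets at $x$.

The map $(x,P)\mapsto j^{r}P(x)$ is a submersion on $\C^{n}\times V$. So the inverse image $M$ of $Y$ is a manifold of dimension $\dim V+n-c$. Let $M_{0}\subset M$ be a small open set on which the projection to $V$ has constant rank, so that it is a submersion onto a submanifold $V_{0}\subset V$. Its fibers have dimension $\geq n-c>0$. Hence $M_{0}$ contains two points $(x,P)$ and $(x^{\prime},P)$ with $x\neq x^{\prime}$. For small $Q\in V(x)$ we have $(x,P+Q)\in M_{0}$, and so $V(x)\subset T_{P}V_{0}$. In the same way $V(x^{\prime})\subset T_{P}V_{0}$. Therefore $T_{P}V_{0}=V$.

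Thus for every $Q\in V$ there is $\xi\in\C^{n}$ such that $(\xi,Q)$ is tangent to $M$ at $(x,P)$. This means that $j^{r}Q(x)+d(j^{r}P)_{x}(\xi)$ is tangent to $Y$. Since $j^{r}Q(x)$ is arbitrary, this is the required transversality.
\end{proof}

\begin{proof}[Proof of Proposition 6.1]
We may treat each irreducible component of $Z$ separately. For a component of codimension $>c$ we take its whole inverse image. So let $Z$ be irreducible of codimension $c$. Its inverse image $W$ in $J^{r+3}(n,q)$ is also irreducible of codimension $c$.

Choose polynomials $G_{1},\ldots,G_{c}$ vanishing on $Z$ whose ordinary differentials are independent at some point of $Z$. Let $Y$ be the Zariski open set of all such points of $Z$. Near a point of $Y$, the common zero set of the $G_{i}$ is a manifold of the same dimension as $Z$, and hence it coincides with $Z$. Set
\[
\omega=DG_{1}\wedge\cdots\wedge DG_{c},\qquad v=(\omega\wedge dx_{I})_{|I|=n-c}.
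\]
We regard $v$ as a polynomial map to $\C^{m}$, where $m=\binom{n}{c}$. By Lemma 6.2, there is a point of $W$ at which $\omega\neq0$, and hence $v\neq0$. Let $\mathcal{A}=\mathcal{A}(m,1/8)$. Since its members are invertible, we can choose a constant vector $t\in\C^{m}$ such that none of the polynomials $v^{T}At$, $A\in\mathcal{A}$, vanishes at this point. Let $u$ be the jet coordinate which corresponds to $\partial^{r+2}f_{1}/\partial x_{1}^{r+2}$. We define $Z^{+}$ to be the set of all $z\in W$ satisfying at least one of the following conditions.

(i) $z$ lies over $Z\setminus Y$.

(ii) $v(z)^{T}At=0$ for some $A\in\mathcal{A}$.

(iii) $u(z)=0$ or $u(z)=1$.

(iv) $(\omega\wedge Du)(z)=0$.

Each condition defines a proper algebraic subset of $W$. For (i) and (ii) this holds by our choices. For (iii) and (iv) it holds because $c<n$, and because $u$ and the $n$ components of $Du$ are coordinates which can be prescribed independently of the $(r+1)$-jet. Hence $\operatorname{codim}Z^{+}\geq c+1$.

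Let $f$ be an entire map whose jet avoids $Z^{+}$, and suppose that $S=(j^{r}f)^{-1}(Z)$ is not empty. Since (i) does not occur, $S$ is given near each of its points by the equations $G_{i}\circ j^{r}f=0$. Since (iv) does not occur, their differentials are independent. Thus $S$ is a closed submanifold of $\C^{n}$ of dimension $n-c$, with Gauss map $[v\circ j^{r+1}f]$. If $\kappa_{S}(p)>0$ at some point $p$, then Proposition 3.3 applies to $S\cap B(p,R)$ with $R=1/\kappa_{S}(p)$ and $\varepsilon=1/8$, and (ii) occurs. Hence the Gauss map is locally constant, and every component of $S$ is an affine subspace of dimension $n-c$. Since (iii) does not occur, the function $u\circ j^{r+2}f$ omits $0$ and $1$ on this subspace. By Picard's theorem it is constant there. Then its differential is a linear combination of those of the $G_{i}\circ j^{r}f$, and (iv) occurs. This is a contradiction.
\end{proof}

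\begin{proof}[Proof of Theorem 0.2]
Apply Proposition 6.1 successively for $c=1,\ldots,n-1$. We obtain an algebraic subset $\Sigma\subset J^{s}(n,q)$ of codimension $\geq n$ which is met by $j^{s}f$ whenever $j^{r}f$ meets $Z$. The converse holds since $\Sigma$ lies over $Z$.
\end{proof}

\begin{corollary}
Let $n\geq2$ and $q\geq1$. There exists an algebraic subset $\Sigma\subset J^{3n-2}(n,q)$ of codimension $\geq n$ which is met by the jet of every entire map $\C^{n}\rightarrow\C^{q}$.
\end{corollary}

\begin{proof}
Let $Z\subset J^{1}(n,q)$ be the hypersurface $f_{1}(f_{1}-1)\,\partial f_{1}/\partial x_{1}=0$. By Picard's theorem the jet of every entire map meets $Z$. Now apply Theorem 0.2.
\end{proof}

In this corollary every point outside $\Sigma$ gives a constant formal solution.

Theorem 0.2 also shows that the other forms of the homotopy principle can fail when solutions do exist. Let $q=1$ and $r=0$. First take $Z=\{0\}$. The entire solutions of the resulting relation are the functions without zeros. Since $\Sigma$ contains no hyperplane, there is a polynomial $P$ with $P(0)=0$, $dP_{0}\neq0$ and $j^{s}P(0)\notin\Sigma$. It is a solution on a small ball, and by Hurwitz's theorem it cannot be approximated there by entire solutions. So the Runge theorem fails even for balls. Next take $Z=\{0,1\}$. The entire solutions are then the constants other than $0$ and $1$. They form a space whose fundamental group is free of rank two. On the other hand, the space of formal solutions is homotopy equivalent to $J^{s}(n,1)\setminus\Sigma$, which is simply connected.

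\end{document}
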